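\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FCC}{\mathrm{FCC}}
\newcommand{\HCP}{\mathrm{HCP}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
\newcommand{\Step}[2]{\par\smallskip\noindent\underline{Step #1}. (#2)\ }

\begin{document}

\title[Wulff crystals on the FCC and HCP lattices]{A short proof of the emergence of Wulff crystals on the FCC and HCP lattices}
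\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cicalese, Kreutz and Leonardi showed that the surface energy of $N$ sticky spheres on the FCC or HCP lattice $\Gamma$-converges to an anisotropic perimeter, and that ground states converge to explicit Wulff shapes. We give a short proof of these results which quotes only basic facts on sets of finite perimeter and Wulff's theorem. The lower bound follows from the triangle inequality, with no homogenization theorem and no duality. Ground states are shown to keep their mass by intersecting them with one well-placed ball. The argument extends to all connected periodic lattices in any dimension $n\ge2$.
\end{abstract}

\keywords{Wulff shape, sticky spheres, $\Gamma$-convergence, periodic lattices, discrete isoperimetric problem}
\maketitle

\section{Introduction}

The crystallization problem asks why the ground states of many interacting atoms are periodic, and which overall shape they take \cite{BL}. In the sticky sphere model, atoms are non-overlapping balls of unit diameter and every touching pair lowers the energy by one. In the plane, ground states lie on the triangular lattice \cite{HR} and approach a regular hexagon \cite{AFS}. In space, one can study the shape after prescribing a lattice $\Lat$, the natural choices being the face-centered cubic (FCC) and the hexagonal close-packed (HCP) one. In both, each site has twelve neighbors. A set $X\subset\Lat$ of $N$ atoms therefore has energy
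\[
-6N+\tfrac12E(X),\qquad E(X):=\#\{(x,y)\in X\times(\Lat\setminus X)\colon |x-y|=1\}.
\]
Cicalese, Kreutz and Leonardi \cite{CKL} proved that $N^{-2/3}E$ $\Gamma$-converges to an anisotropic perimeter and that rescaled minimizers converge to its Wulff shape. They computed both shapes and concluded that FCC has the lower energy for large $N$. The purpose of this paper is to give a simpler proof of their results.

On a Bravais lattice such as FCC the bond directions can be treated one at a time, and direct arguments are known \cite{AG,BE,Bra,DP}. The difficulty lies with HCP. Its two sublattices may place an interface at different heights, and the surface tension involves a minimization over this offset. In \cite{CKL} the $\Gamma$-limit is taken from a stochastic homogenization theorem \cite{ACR}, after a study of the Voronoi cells of both lattices, and the finite formula for the surface tension is taken from \cite{CK}. Minimizers are handled by a nucleation lemma and two cut-and-paste constructions.

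Limit shapes of periodic bond networks, and a finite formula of this kind, go back to Pansu \cite{Pan}. The work closest to ours is that of Mukherjee \cite{Muk}, who proves $\Gamma$-convergence and convergence of almost minimizers on Cayley graphs of polynomial growth, a class containing both lattices. There the lower bound rests on linear programming duality and on quantitative smoothing estimates. It is extended to arbitrary finite sets by partitioning the graph, and splitting of the mass is then excluded. That method also yields rates of convergence, which we do not pursue.

Our proof consists of three elementary devices.

\emph{Averaging} gives the lower bounds. We integrate the energy density against a weight and move the absolute values outside the integral. The weighted means of the sublattice occupations then act as offsets, so the result is a competitor in the finite formula. A mollifier as weight gives the liminf inequality, and the indicator of a cube gives the lower bound in the asymptotic cell formula. For a single function, mollifying a difference quotient in this way is an idea of Stein, see \cite{Bre,Pon}. Averaging over periods is also familiar from convex homogenization, see \cite[Section~3]{CK}.

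\emph{Thresholding} gives the upper bounds. We add the optimal offsets to a smooth function and select a level set. This construction is known \cite{CGL,CK,Muk}, as is the estimate along paths of bonds that gives local compactness.

\emph{Intersecting with a ball} gives the convergence of minimizers. Some ball of radius $R$ cuts out of a configuration a piece whose energy per unit volume is larger by at most $13/R$. This is a discrete form of an argument of Lieb \cite{Lieb}. For a minimizer, Wulff's inequality forces the piece to contain nearly all atoms. Vanishing and splitting are thus excluded at once, and no competitor has to be glued in.

Section~\ref{sec:setting} fixes the notation and states the results. Section~\ref{sec:explicit} computes the two surface tensions and their Wulff shapes. Section~\ref{sec:gamma} proves the cell formula and the main result, Theorem~\ref{thm:main}. Section~\ref{sec:general}, which is not needed for FCC and HCP, treats general periodic lattices.

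\section{Setting and main results}\label{sec:setting}

We write $|A|$ for the Lebesgue measure of $A$, $\chi_A$ for its characteristic function, and $B_R(y)$ for the open ball of radius $R$ about $y$, with $B_R=B_R(0)$. For $\nu\in\mathbb S^2$ let $H_\nu:=\{x\colon\langle x,\nu\rangle\ge0\}$, and let $Q^\nu_T:=TQ^\nu$, where $Q^\nu$ is an open unit cube centered at $0$ with two faces orthogonal to $\nu$. The constants $C$, and those implied by $O(\cdot)$, depend only on the lattice. Weak* convergence of measures is tested against $C_c(\R^3)$, and $\eps$ runs through an arbitrary sequence tending to $0$.

\subsection*{The lattices and their bonds}
Set
\begin{gather*}
b_1=\tfrac1{\sqrt2}(1,1,0),\qquad b_2=\tfrac1{\sqrt2}(1,0,1),\qquad b_3=\tfrac1{\sqrt2}(0,1,1),\\
e_1=(1,0,0),\qquad e_2=\tfrac12(1,\sqrt3,0),\qquad e_3=\tfrac23\sqrt6\,(0,0,1).
\end{gather*}
Both lattices have the form $\Lat=\bigcup_{i=1}^m(a_i+\Lambda)$ with $a_1=0$. For FCC, $m=1$ and $\Lambda=\mathrm{span}_\Z\{b_1,b_2,b_3\}$. For HCP, $m=2$, $\Lambda=\mathrm{span}_\Z\{e_1,e_2,e_3\}$ and $a_2=\frac13(e_1+e_2)+\frac12e_3$. The periodicity cell $D$ consists of the combinations of the three generators with coefficients in $[0,1)$. In both cases $|D|=m/\sqrt2$.

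A \emph{bond} is a pair of sites at distance one. Each bond is uniquely of the form $\{z+a_i,\,z+\xi+a_j\}$ with $z\in\Lambda$ and $(i,j,\xi)\in\B$, where
\begin{align*}
\B_\FCC&:=\{(1,1,\xi)\colon \xi=b_1,\,b_2,\,b_3,\,b_1-b_2,\,b_1-b_3,\,b_2-b_3\},\\
\B_\HCP&:=\{(i,i,\xi)\colon i=1,2,\ \xi=e_1,\,e_2,\,e_1-e_2\}\\
&\qquad\cup\{(2,1,\xi)\colon\xi\in\{0,e_1,e_2\}+\{0,e_3\}\}.
\end{align*}
Any two sites are joined by a path of bonds.

\subsection*{The discrete energy}
A bond is \emph{broken} by $X\subset\Lat$ if exactly one of its ends lies in $X$. The localized energy
\[
E(X,A):=\sum_{x\in X\cap A}\big(12-\#\{y\in X\colon|x-y|=1\}\big)
\]
counts the broken bonds whose occupied end is in $A$. For $X\subset\eps\Lat$, finite or not, put
\[
G_\eps(X):=\eps^2E(\eps^{-1}X,\R^3),\qquad \mu_\eps^X:=\eps^3\sum_{x\in X}\delta_x,\qquad \vol_\eps(X):=\frac{\eps^3\#X}{\sqrt2}.
\]
For a positive Radon measure $\mu$ let $E_{\Lat,\eps}(\mu):=G_\eps(X)$ if $\mu=\mu^X_\eps$ for some $X\subset\eps\Lat$, and $E_{\Lat,\eps}(\mu):=+\infty$ otherwise.

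\subsection*{The continuum energy}
As in \cite{CKL}, the surface tension $\varphi_\Lat$ is the positively one-homogeneous function given on $\mathbb S^2$ by
\begin{equation}\label{eq:asymptotic}
\varphi_\Lat(\nu):=\lim_{T\to\infty}\frac1{T^2}\inf\big\{E(X,Q_T^\nu)\colon X\subset\Lat,\ \chi_X=\chi_{H_\nu}\text{ on }\Lat\setminus Q^\nu_{T-3}\big\}.
\end{equation}
For $p\in\R^3$ and a vector of offsets $t\in\R^m$ define
\begin{equation}\label{eq:psi}
g(p,t):=\frac1{|D|}\sum_{(i,j,\xi)\in\B}|\langle p,\xi\rangle+t_j-t_i|,\qquad \psi(p):=\min_{t\in\R^m}g(p,t).
\end{equation}
The next statement is the finite cell formula of \cite[Proposition~2.6]{CK}. We prove it in Section~\ref{sec:gamma}.

\begin{proposition}\label{prop:cell}
The limit \eqref{eq:asymptotic} exists, and $\varphi_\Lat=\psi$.
\end{proposition}

The formulas below show that $\psi$ is a norm. If $\chi_V\in BV_{\rm loc}(\R^3)$, with reduced boundary $\partial^*V$ and outer normal $\nu_V$, we set
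\[
P(V):=\int_{\partial^*V}\psi(\nu_V)\dd\mathcal H^2=\int_{\partial^*V}\varphi_\Lat(\nu_V)\dd\mathcal H^2 .
\]
The limit energy is $E_\Lat(\mu):=P(V)$ if $\mu=\sqrt2\chi_V\dd x$ for such a set $V$, and $E_\Lat(\mu):=+\infty$ otherwise.

\subsection*{The Wulff shape and the main theorem}
The Wulff shape of $\psi$ is
\[
W:=\{\zeta\in\R^3\colon\langle\zeta,p\rangle\le\psi(p)\text{ for all }p\in\R^3\},
\]
the unit ball of the dual norm $\psi^\circ$. Let $W_v$ be its dilate of volume $v$, and let $\kappa:=3|W|^{1/3}$. We use the following classical facts, which hold for every norm $\psi$.
\begin{itemize}
\item[(F1)] A sequence of sets with bounded perimeters has a subsequence converging in $L^1_{\rm loc}$ to a set of finite perimeter. Moreover, $\min\{|V|,|\R^3\setminus V|\}^{2/3}\le C\Per(V)$. See \cite[Theorems~3.39 and~3.46]{AFP}.
\item[(F2)] If $V$ has finite perimeter and $\rho_\delta\ge0$ are standard mollifiers, then $\int\psi(\nabla(\rho_\delta*\chi_V))\dd x\to P(V)$ as $\delta\to0$. This is Jensen's inequality combined with Reshetnyak's lower semicontinuity theorem \cite[Theorem~2.38]{AFP}.
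\item[(F3)] (Wulff's theorem \cite{FM,Tay}) If $V$ has finite perimeter and $0<|V|<\infty$, then $P(V)\ge\kappa|V|^{2/3}$. Equality holds exactly for the translates of $W_{|V|}$, up to null sets.
\end{itemize}

\begin{theorem}[{\cite[Theorem~2.3]{CKL}}]\label{thm:main}
Let $\Lat$ be the FCC or the HCP lattice.
\begin{itemize}
\item[i)] (Compactness) If $\sup_\eps E_{\Lat,\eps}(\mu_\eps)<\infty$, then along a subsequence $\mu_\eps\wto\sqrt2\chi_V\dd x$ for a set $V$ of finite perimeter.

Suppose that $X_\eps\subset\eps\Lat$, $\#X_\eps=N_\eps$, $\eps^3N_\eps\to\sqrt2\,v$ with $0<v<\infty$, and
\[
G_\eps(X_\eps)\le\min\{G_\eps(X)\colon\#X=N_\eps\}+o(1).
\]
Then $G_\eps(X_\eps)\to\kappa v^{2/3}$, and there are $\tau_\eps\in\eps\Lambda$ such that $\mu_\eps^{X_\eps-\tau_\eps}\wto\sqrt2\chi_{W_v}\dd x$.
\item[ii)] (Liminf inequality) If $\mu_\eps\wto\mu$, then $E_\Lat(\mu)\le\liminf_\eps E_{\Lat,\eps}(\mu_\eps)$.
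\item[iii)] (Limsup inequality) For every positive Radon measure $\mu$ there are $\mu_\eps\wto\mu$ with $\limsup_\eps E_{\Lat,\eps}(\mu_\eps)\le E_\Lat(\mu)$.
\end{itemize}
\end{theorem}

The translations in i) are necessary because $G_\eps$ is invariant under $\eps\Lambda$. In \cite{CKL} they appear in the Concentration Lemma, which is stated for exact minimizers.

\subsection*{Explicit surface tensions}
The next two statements are \cite[Propositions~2.4 and~2.5]{CKL}.

\begin{proposition}\label{prop:FCC}
For the FCC lattice,
\[
\psi(p)=\sum_{k<l}\big(|p_k+p_l|+|p_k-p_l|\big),\qquad
\psi^\circ(\zeta)=\max\big\{\tfrac14\|\zeta\|_\infty,\tfrac16\|\zeta\|_1\big\}.
\]
The set $W$ is a truncated octahedron, and $|W|^{-2/3}P(W)=\kappa=3\cdot256^{1/3}$.
\end{proposition}

\begin{proposition}\label{prop:HCP}
For the HCP lattice, with $A:=\{e_1,e_2,e_1-e_2\}$ and $q(\zeta):=\max\{|\zeta_1|+|\zeta_2|/\sqrt3,\ 2|\zeta_2|/\sqrt3\}$,
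\begin{align*}
\psi(p)&=\sqrt2\sum_{\xi\in A}|\langle p,\xi\rangle|+\frac1{\sqrt2}|\langle p,e_3\rangle|+\sqrt2\max_{\xi\in A\cup\{e_3\}}|\langle p,\xi\rangle|,\\
\psi^\circ(\zeta)&=\max\Big\{\frac{q(\zeta)}{3\sqrt2},\ \frac{\sqrt2}7q(\zeta)+\frac{\sqrt3}{14}|\zeta_3|,\ \frac{|\zeta_3|}{2\sqrt3}\Big\}.
\end{align*}
The set $W$ is a truncated elongated hexagonal bipyramid, and $|W|^{-2/3}P(W)=\kappa=3\cdot260^{1/3}$.
\end{proposition}

\begin{remark}
Take $\eps=N^{-1/3}$ and $v=1/\sqrt2$ in Theorem~\ref{thm:main}. Then $N^{-2/3}\min_{\#X=N}E(X)$ tends to $3\cdot128^{1/3}$ on FCC and to $3\cdot130^{1/3}$ on HCP. So FCC has the lower ground state energy for all large $N$.
\end{remark}

\section{Proof of Propositions \ref{prop:FCC} and \ref{prop:HCP}}\label{sec:explicit}

On a cone where $\psi$ is linear, the inequality $\langle\zeta,p\rangle\le\psi(p)$ has to be tested only on the generators. In both cases three tests suffice. By (F3), the last assertion of each proposition amounts to computing $|W|$.

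\begin{proof}[Proof of Proposition \ref{prop:FCC}]
Since $m=1$, the offsets cancel and \eqref{eq:psi} is the stated formula. It is invariant under permutations and sign changes of the coordinates. To decide whether $\zeta\in W$ we may thus assume $\zeta_1\ge\zeta_2\ge\zeta_3\ge0$ and, by the rearrangement inequality, test only with $p_1\ge p_2\ge p_3\ge0$. On this cone $\psi(p)=4p_1+2p_2$. The generators $(1,0,0)$, $(1,1,0)$, $(1,1,1)$ give
\[
\zeta_1\le4,\qquad\zeta_1+\zeta_2\le6,\qquad\zeta_1+\zeta_2+\zeta_3\le6 .
\]
Hence $W=\{\|\zeta\|_\infty\le4,\ \|\zeta\|_1\le6\}$, which determines $\psi^\circ$. This is an octahedron of volume $288$ with six disjoint pyramids of volume $16/3$ removed, so $|W|=256$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:HCP}]
We first minimize over the offset and then find $W$.

\Step{1}{The surface tension}
Let $\alpha\le\beta\le\gamma$ be the numbers $0,\langle p,e_1\rangle,\langle p,e_2\rangle$ in increasing order. Put $d:=\gamma-\alpha$ and $h:=|\langle p,e_3\rangle|$. The numbers $|\langle p,\xi\rangle|$, $\xi\in A$, have maximum $d$ and sum $2d$, so the triples $(i,i,\xi)$ contribute $4d$ to $\sqrt2\,g(p,t)$.

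The triples $(2,1,\xi)$ contribute the sum of the distances from $t_2-t_1$ to the six numbers $\langle p,\xi\rangle$. Up to a common shift, these numbers form the pairs
\[
\{\alpha,\gamma+h\},\qquad\{\beta,\beta+h\},\qquad\{\gamma,\alpha+h\}.
\]
The sum is at least the total length $(d+h)+h+|d-h|$ of the three intervals spanned by the pairs, with equality at any common point. A common point exists: the first interval contains the other two, and these meet because $\beta\le\gamma$ and $\alpha+h\le\beta+h$. Therefore
\begin{equation}\label{eq:dh}
\sqrt2\,\psi(p)=4d+h+2\max\{d,h\},
\end{equation}
which is the stated formula.

\Step{2}{The Wulff shape}
As a function of $(p_1,p_2)$, $d$ is the support function of the regular hexagon $K=\operatorname{conv}(A\cup-A)$. This hexagon has gauge $q$ and area $3\sqrt3/2$. Put $\theta:=\sqrt2|\zeta_3|/|e_3|=\frac{\sqrt3}2|\zeta_3|$. For prescribed $d,h\ge0$, the maximum of $\sqrt2\langle\zeta,p\rangle$ is $\sqrt2\,q(\zeta)d+\theta h$. By \eqref{eq:dh} it suffices to test with $(d,h)=(1,0),(1,1),(0,1)$, and so
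\[
W=\{\sqrt2\,q\le6,\quad\sqrt2\,q+\theta\le7,\quad\theta\le3\}.
\]
This determines $\psi^\circ$. The horizontal sections of $W$ are the hexagons $\frac1{\sqrt2}\min\{6,7-\theta\}K$, whence
\[
|W|=2\cdot\frac2{\sqrt3}\cdot\frac{3\sqrt3}4\int_0^3\min\{6,7-\theta\}^2\dd\theta=3\cdot36+(6^3-4^3)=260.\qedhere
\]
\end{proof}

We shall also need optimal offsets. For FCC put $t(p):=0$. For HCP put $t_1(p):=0$, and let $t_2(p)$ be the third smallest of the six numbers $\langle p,\xi\rangle$ with $(2,1,\xi)\in\B$. A median minimizes the sum of distances, so in both cases
\begin{equation}\label{eq:offset}
p\mapsto t(p)\text{ is continuous},\qquad t(0)=0,\qquad g(p,t(p))=\psi(p).
\end{equation}

\section{$\Gamma$-convergence on the FCC and HCP lattices}\label{sec:gamma}

We describe $X\subset\eps\Lat$ by one function for each sublattice:
\[
f^X_i(x):=\chi_X(\eps(z+a_i))\qquad\text{for }x\in\eps(z+D),\ z\in\Lambda,\ 1\le i\le m.
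\]
We write $X_\eps\to V$ if $f_i^{X_\eps}\to\chi_V$ in $L^1_{\rm loc}(\R^3)$ for every $i$. For any $f\colon\R^3\to\R^m$ define the energy density
\[
J_\eps[f](x):=\frac1{\eps|D|}\sum_{(i,j,\xi)\in\B}|f_j(x+\eps\xi)-f_i(x)|.
\]
Since each cell has volume $\eps^3|D|$,
\begin{equation}\label{eq:lift}
G_\eps(X)=\int J_\eps[f^X]\dd x,\qquad\vol_\eps(X)=\frac1m\sum_{i=1}^m\int f^X_i\dd x .
\end{equation}

\begin{lemma}[Averaging and thresholding]\label{lem:basic}
Let $f\colon\R^3\to\R^m$ be measurable.
\begin{itemize}
\item[(a)] If $f$ is bounded, $\rho\ge0$ is integrable and $p\in\R^3$, then
\[
\int\rho\,J_\eps[f]\dd x\ge\psi(p)-\frac1{|D|}\sum_{(i,j,\xi)\in\B}|\Delta_{j,\xi}-\langle p,\xi\rangle|,
\]
where $\Delta_{j,\xi}:=\eps^{-1}\int\rho(x)\big(f_j(x+\eps\xi)-f_j(x)\big)\dd x$.
\item[(b)] If $f$ is constant on each cell $\eps(z+D)$, then its level sets $X_s:=\{\eps(z+a_i)\colon f_i(\eps z)>s\}$ satisfy $\int_\R J_\eps[f^{X_s}](x)\dd s=J_\eps[f](x)$ for all $x$.
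\end{itemize}
\end{lemma}

\begin{proof}
Put $t_i:=\eps^{-1}\int\rho f_i\dd x$. Then
\begin{align*}
\frac1\eps\int\rho(x)|f_j(x+\eps\xi)-f_i(x)|\dd x&\ge|\Delta_{j,\xi}+t_j-t_i|\\
&\ge|\langle p,\xi\rangle+t_j-t_i|-|\Delta_{j,\xi}-\langle p,\xi\rangle|.
\end{align*}
Summing over $\B$ and using $g(p,t)\ge\psi(p)$ gives (a). Part (b) is the identity $\int_\R|\chi_{\{a>s\}}-\chi_{\{b>s\}}|\dd s=|a-b|$.
\end{proof}

\begin{lemma}[Local compactness]\label{lem:compact}
If $\sup_\eps G_\eps(X_\eps)<\infty$, then along a subsequence $X_\eps\to V$ for a set $V$ of finite perimeter. Whenever $X_\eps\to V$, we have $\mu_\eps^{X_\eps}\wto\sqrt2\chi_V\dd x$. Moreover,
\begin{equation}\label{eq:crude}
\vol_\eps(X)^{2/3}\le CG_\eps(X)\qquad\text{for all finite }X\subset\eps\Lat.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $a_i$ is joined to $a_j+\xi$, $\xi\in\Lambda$, by a path of $k$ bonds. Then
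\[
\|f^X_j(\cdot+\eps\xi)-f_i^X\|_{L^1}\le k\eps|D|\,G_\eps(X).
\]
For $k=1$ this is contained in \eqref{eq:lift}, and the general case follows by translation invariance and the triangle inequality. Taking $\xi=0$ gives $\|f^X_j-f^X_i\|_{L^1}\le C\eps G_\eps(X)$. Taking $i=j$ and for $\xi$ the generators of $\Lambda$ shows that $f_i^X$ jumps across at most $C\eps^{-2}G_\eps(X)$ faces of cells. Hence $\Per(\{f_i^X=1\})\le CG_\eps(X)$. The first claim and \eqref{eq:crude} now follow from (F1). Finally, if $X_\eps\to V$ and $\eta\in C_c(\R^3)$, uniform continuity gives
\[
\int\eta\dd\mu_\eps^{X_\eps}=\frac1{|D|}\sum_{i=1}^m\int\eta f_i^{X_\eps}\dd x+o(1)\to\sqrt2\int_V\eta\dd x.\qedhere
\]
\end{proof}

\begin{lemma}[Intersecting with a ball]\label{lem:ball}
Let $X\subset\eps\Lat$ be finite and nonempty, and let $R>0$. For some $y\in\R^3$ the set $Y_y:=X\cap B_R(y)$ is nonempty and
\[
\frac{G_\eps(Y_y)}{\vol_\eps(Y_y)}\le\frac{G_\eps(X)}{\vol_\eps(X)}+\frac{13}R .
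\]
\end{lemma}

\begin{proof}
Let $\{x,x'\}$ be a bond of $\eps\Lat$ with $x\in Y_y$ and $x'\notin Y_y$. Then $x\in X$ and $y\in B_R(x)$, and either $x'\notin X$ or $y\notin B_R(x')$. Since $|B_R(x)\setminus B_R(x')|\le\pi R^2\eps$,
\[
\int G_\eps(Y_y)\dd y\le|B_R|G_\eps(X)+12\pi R^2\eps^3\#X\le|B_R|\Big(G_\eps(X)+\frac{13}R\vol_\eps(X)\Big).
\]
On the other hand, $\int\vol_\eps(Y_y)\dd y=|B_R|\vol_\eps(X)$. So the asserted inequality cannot fail for every $y$ with $Y_y\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion of i) is part of Lemma~\ref{lem:compact}. Steps~1 and~2 prove ii) and iii), and Steps~3--5 prove the rest of i).

\Step{1}{Liminf inequality}
We may assume that the lower limit is finite. By Lemma~\ref{lem:compact} we can pass to a subsequence realizing it along which $\mu_\eps=\mu_\eps^{X_\eps}$ and $X_\eps\to V$, with $V$ of finite perimeter. Then $\mu=\sqrt2\chi_V\dd x$.

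Fix $\delta>0$ and put $u:=\rho_\delta*\chi_V$ and $u_j^\eps:=\rho_\delta*f_j^{X_\eps}$. Then $\nabla u^\eps_j\to\nabla u$ locally uniformly. For $y\in\R^3$ apply Lemma~\ref{lem:basic}(a) with $\rho=\rho_\delta(y-\cdot)$ and $p=\nabla u(y)$. Since
\[
\Delta_{j,\xi}=\frac{u_j^\eps(y+\eps\xi)-u_j^\eps(y)}\eps\to\langle\nabla u(y),\xi\rangle,
\]
we get $\liminf_\eps(\rho_\delta*J_\eps[f^{X_\eps}])(y)\ge\psi(\nabla u(y))$. By \eqref{eq:lift} and Fatou's lemma,
\[
\liminf_\eps G_\eps(X_\eps)=\liminf_\eps\int\rho_\delta*J_\eps[f^{X_\eps}]\dd y\ge\int\psi(\nabla u)\dd y .
\]
By (F2) the right-hand side tends to $P(V)$ as $\delta\to0$.

\Step{2}{Limsup inequality}
If $E_\Lat(\mu)=\infty$, take $\mu_\eps=\mu$. Otherwise $\mu=\sqrt2\chi_V\dd x$ with $V$ of finite perimeter. Taking complements preserves $G_\eps$, $P$ and the convergence $X_\eps\to V$, so by (F1) we may assume $|V|<\infty$.

Fix $\delta\in(0,\frac12)$. By (F2) and the density of $C_c^\infty$ in $W^{1,1}(\R^3)$, there is $u\in C_c^\infty(\R^3)$ with $\|u-\chi_V\|_{L^1}<\delta^2$ and $\int\psi(\nabla u)\dd x<P(V)+\delta$. Define
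\[
f_i^\eps(x):=u(\eps z)+\eps\,t_i(\nabla u(\eps z))\qquad\text{for }x\in\eps(z+D).
\]
By \eqref{eq:offset} these functions vanish outside a fixed ball, $f_i^\eps\to u$ uniformly, and $J_\eps[f^\eps]\to g(\nabla u,t(\nabla u))=\psi(\nabla u)$ uniformly. For small $\eps$ we therefore have $\|f^\eps_i-\chi_V\|_{L^1}<\delta^2$ and $\int J_\eps[f^\eps]\dd x<P(V)+\delta$. By Lemma~\ref{lem:basic}(b), some level set $X_s$ of $f^\eps$ with $\delta<s<1-\delta$ satisfies
\[
G_\eps(X_s)\le\frac{P(V)+\delta}{1-2\delta}.
\]
Wherever $f_i^{X_s}\ne\chi_V$ we have $|f^\eps_i-\chi_V|\ge\delta$, so $\|f_i^{X_s}-\chi_V\|_{L^1}<\delta$. Letting $\delta$ tend to $0$ slowly with $\eps$, we obtain finite sets $Z_\eps\subset\eps\Lat$ with
\begin{equation}\label{eq:recovery}
Z_\eps\to V,\qquad\vol_\eps(Z_\eps)\to|V|,\qquad\limsup_\eps G_\eps(Z_\eps)\le P(V).
\end{equation}
By Lemma~\ref{lem:compact} this proves iii).

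\Step{3}{Energy of minimizers}
Order the sites lexicographically, comparing third coordinates first. Every site has exactly six later neighbors. Indeed, on FCC the neighbors form six opposite pairs, while on HCP there are three opposite horizontal pairs, three neighbors above and three below. Deleting the last atom of a finite configuration thus removes at least six broken bonds and creates at most six. Hence $\min_{\#X=N}G_\eps(X)$ is nondecreasing in $N$.

Let $X_\eps$ be as in the second part of i). For $v'>v$, the sets $Z_\eps$ given by \eqref{eq:recovery} for $V=W_{v'}$ eventually have more than $N_\eps$ atoms. Using monotonicity and letting $v'\downarrow v$, we get
\begin{equation}\label{eq:upper}
\limsup_\eps G_\eps(X_\eps)\le\kappa v^{2/3}.
\end{equation}

\Step{4}{One ball contains almost all atoms}
Fix $R>0$ and put $\lambda_R:=\kappa v^{-1/3}+13/R$. Lemma~\ref{lem:ball} and \eqref{eq:upper} give nonempty sets $Y_\eps=X_\eps\cap B_R(y_\eps^R)$ with
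\[
G_\eps(Y_\eps)\le(\lambda_R+o(1))\vol_\eps(Y_\eps).
\]
Let $w:=\liminf_\eps\vol_\eps(Y_\eps)\le v$. By \eqref{eq:crude}, $w>0$. After translations in $\eps\Lambda$ the sets $Y_\eps$ lie in a fixed ball. By Lemma~\ref{lem:compact} and \eqref{eq:lift}, a subsequence realizing $w$ then converges to a set $U$ with $|U|=w$. Now (F3) and Step~1 give $\kappa w^{2/3}\le P(U)\le\lambda_Rw$, that is,
\begin{equation}\label{eq:mass}
\liminf_\eps\vol_\eps\big(X_\eps\cap B_R(y_\eps^R)\big)\ge v_R:=(\kappa/\lambda_R)^3 .
\end{equation}
Note that $v_R\uparrow v$ as $R\to\infty$.

\Step{5}{Identification of the limit}
Fix $R_0$ with $v_{R_0}>v/2$. Translating $X_\eps$ by elements of $\eps\Lambda$, we may assume $|y_\eps^{R_0}|\le1$. Let $R\ge R_0$. For small $\eps$ the balls $B_R(y_\eps^R)$ and $B_{R_0}(y_\eps^{R_0})$ each contain more than half of $X_\eps$, so they meet. By \eqref{eq:mass},
\[
\limsup_\eps\vol_\eps(X_\eps\setminus B_{2R+R_0+1})\le v-v_R .
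\]
Every subsequence has a further subsequence along which $X_\eps\to V$ for some $V$. The last estimate upgrades this to $f_i^{X_\eps}\to\chi_V$ in $L^1(\R^3)$, so $|V|=v$. Along this subsequence, (F3), Step~1 and \eqref{eq:upper} give
\[
\kappa v^{2/3}\le P(V)\le\liminf_\eps G_\eps(X_\eps)\le\limsup_\eps G_\eps(X_\eps)\le\kappa v^{2/3}.
\]
By (F3), $V=W_v+x_0$ for some $x_0$. Since $\operatorname{dist}(x_0,\eps\Lambda)\to0$, we conclude that
\[
G_\eps(X_\eps)\to\kappa v^{2/3}\qquad\text{and}\qquad\inf_{\tau\in\eps\Lambda}\sum_{i=1}^m\|f_i^{X_\eps-\tau}-\chi_{W_v}\|_{L^1}\to0 .
\]
The initial subsequence was arbitrary, so both limits hold for the whole sequence. Choose $\tau_\eps$ attaining the infimum up to $\eps$ and apply Lemma~\ref{lem:compact}.
\end{proof}

So far only $\psi$ has been used. It remains to identify it with the function \eqref{eq:asymptotic}.

\begin{proof}[Proof of Proposition \ref{prop:cell}]
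Take $\eps=1$, let $T$ be large, and write $J:=J_1$ and $H:=H_\nu$. Call $X$ admissible if it is a competitor in \eqref{eq:asymptotic}. Fix $r>\operatorname{diam}D+\max_i|a_i|+\max_\B|\xi|$. Then $f^X(x)$ and $J[f^X](x)$ depend only on sites at distance less than $r$ from $x$. Put $S:=T+4r$ and $Q:=Q^\nu_S$. For admissible $X$,
\begin{equation}\label{eq:local}
E(X,Q_T^\nu)=\int_QJ[f^X]\dd x+O(T).
\end{equation}
Indeed, a broken bond with an end in $Q^\nu_{T-3}$ contributes exactly $1$ both to the energy and to the integral. Any other broken bond contributes at most $1$ and meets $\partial H$. If it contributes at all, it lies within bounded distance of the four sides of the square $\partial H\cap Q_T^\nu$, and there are $O(T)$ such bonds.

\Step{1}{Lower bound}
Let $X$ be admissible. Apply Lemma~\ref{lem:basic}(a) to $f^X$ with $\rho=\chi_Q$ and $p=S^2\nu$. Since $\int_Q(\chi_H(x+\xi)-\chi_H(x))\dd x=\langle p,\xi\rangle$,
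\[
|\Delta_{j,\xi}-\langle p,\xi\rangle|\le\int_{(Q+\xi)\triangle Q}|f_j^X-\chi_H|\dd x .
\]
A point $x\in(Q+\xi)\triangle Q$ lies within $r$ of $\partial Q$, hence at distance at least $r$ from $Q_T^\nu$. By admissibility $f_j^X(x)=\chi_H(x)$ unless $|\langle x,\nu\rangle|\le r$. The last integral is therefore $O(T)$, and \eqref{eq:local} gives $E(X,Q^\nu_T)\ge T^2\psi(\nu)-CT$.

\Step{2}{Upper bound}
Let $f_i:=\langle\nu,z\rangle+t_i(\nu)$ on $z+D$, so that $J[f]\equiv\psi(\nu)$ by \eqref{eq:offset}. The functions $f_i-\langle\nu,\cdot\rangle$ are bounded. Hence there is a constant $c$ such that, for $0<s<\sqrt T$, outside the slab $\Pi:=\{-c<\langle x,\nu\rangle<\sqrt T+c\}$ the level set $X_s$ agrees with $H\cap\Lat$ and $J[f^{X_s}]$ vanishes. By Lemma~\ref{lem:basic}(b),
\[
\int_0^{\sqrt T}\!\!\int_QJ[f^{X_s}]\dd x\dd s\le\psi(\nu)|Q\cap\Pi|\le\psi(\nu)S^2(\sqrt T+2c).
\]
So $\int_QJ[f^{X_s}]\dd x\le T^2\psi(\nu)+CT^{3/2}$ for some $s\in(0,\sqrt T)$. We turn $X_s$ into an admissible set $X$ by changing it at sites of $\Pi\setminus Q^\nu_{T-3}$. Only $O(T^{3/2})$ of these lie within $r$ of $Q$, and each changes the integral by at most $12$. By \eqref{eq:local}, $E(X,Q_T^\nu)\le T^2\psi(\nu)+CT^{3/2}$.
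\end{proof}

\section{Extension to general periodic lattices}\label{sec:general}

Let $n\ge2$, let $\Lambda\subset\R^n$ be a lattice of full rank with periodicity cell $D$, and let $a_1,\dots,a_m$ be distinct modulo $\Lambda$. Let $\B$ be any finite list of triples $(i,j,\xi)$ with $\xi\in\Lambda$, each carrying a positive weight. We assume only that the bonds $\{z+a_i,z+\xi+a_j\}$, $z\in\Lambda$, make $\Lat=\bigcup_i(a_i+\Lambda)$ connected. This covers the Voronoi neighbor interactions on periodic sets considered in \cite[Section~5]{CKL}. We work in the whole space and do not discuss the version on bounded domains given there.

Define $G_\eps(X)$ as $\eps^{n-1}$ times the total weight of the broken bonds, put $\mu^X_\eps:=\eps^n\sum_{x\in X}\delta_x$, and insert the weights in the sums defining $g$ and $J_\eps$.

\begin{theorem}
In this setting $\psi$ is a norm. Theorem~\ref{thm:main} holds in $\R^n$ with surface tension $\psi$, with $\eps^nN_\eps$ in place of $\eps^3N_\eps$, $m/|D|$ in place of $\sqrt2$, and $n|W|^{1/n}v^{(n-1)/n}$ in place of $\kappa v^{2/3}$.
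\end{theorem}

\begin{proof}
Facts (F1)--(F3) hold in $\R^n$ with exponent $(n-1)/n$ and $\kappa=n|W|^{1/n}$. In Lemma~\ref{lem:ball} the number $13$ becomes a constant $C$. Apart from constants and exponents, the proof of Theorem~\ref{thm:main} used the particular lattices in three places, which we now treat.

\Step{1}{$\psi$ is a norm}
We may normalize $t_1=0$. If $g(p,t)=0$, then $z+a_i\mapsto\langle p,z\rangle+t_i$ is constant along bonds, hence constant, so $p=0$ and $t=0$. Thus $g$ is a norm on $\{(p,t)\colon t_1=0\}$ and $\psi$ is its quotient norm. The minimum in \eqref{eq:psi} is attained at some $t^*$ with $|t^*|\le C|p|$.

\Step{2}{Continuous offsets}
For $\eta>0$ let $t^\eta(p)$ be the unique minimizer of $t\mapsto g(p,t)+\eta|t|^2$. Comparison with $t^*$ gives $|t^\eta(p)|\le C|p|$ and $g(p,t^\eta(p))\le\psi(p)+C\eta|p|^2$. By local boundedness and uniqueness, $t^\eta$ is continuous. It replaces \eqref{eq:offset} in the proof of \eqref{eq:recovery}, provided $\eta$ is chosen small after $u$.

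\Step{3}{The number of atoms}
To prove \eqref{eq:upper} without monotonicity, take $v'<v$ and the sets $Z_\eps$ of \eqref{eq:recovery} for $W_{v'}$. For small $\eps$ they lack $k$ atoms, where $0<k\le C(v-v')\eps^{-n}$. The $k$ sites of $\eps\Lat$ nearest to the origin break only bonds that meet a certain sphere of radius at most $C\eps k^{1/n}$. Their energy is thus at most $C(v-v')^{(n-1)/n}$. Add a distant $\eps\Lambda$-translate of these sites to $Z_\eps$, and let $\eps\to0$ and then $v'\uparrow v$.
\end{proof}

\end{document}
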